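\documentclass[11pt]{amsart}

\usepackage{enumitem, amsmath, amsthm, amsfonts, amssymb, array, tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ddim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
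\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title{Total stability and Auslander-Reiten theory for Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for total stability which is valid over every Artin algebra.
A stability function $\mu$ makes all indecomposable modules stable if and only if it increases along the nonsplit extensions of two simple modules and along the almost split sequences with indecomposable middle term.
For Dynkin quivers, Diaz, Gilbert and Kinser proved that the second family of inequalities suffices.
We show that this fails in general, and give a proof without cases that it holds for all hereditary algebras of finite type and all connected acyclic quivers with a leaf.
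The main ingredient is a criterion of the same shape for a torsion pair to split, which also characterizes total semistability.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Motivation and context}
A stability function in the sense of Rudakov \cite{Rud97} assigns to each nonzero module a phase in a totally ordered set, subject to the see-saw property (Definition \ref{def:stability}).
It is \emph{totally stable} if all indecomposable modules are stable, and \emph{totally semistable} if they are all semistable.
Reineke \cite{Rei03} conjectured that every Dynkin quiver has a totally stable slope function.
This can fail when the denominator of the slope must be the total dimension \cite{Mar22,DGK22}, but Chang, Qiu and Zhang proved it for general central charges \cite{CQZ22}.

Our subject is how to recognize such functions.
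For central charges on a quiver of type $\mathbb{A}_n$, Kinser \cite{Kin20} found a minimal system of $n-1$ inequalities.
Diaz, Gilbert and Kinser then explained these inequalities by Auslander-Reiten theory.
They call an almost split sequence $0\to\tau V\to E\to V\to0$ a \emph{border sequence} when $E$ is indecomposable, and they prove that a stability function on a Dynkin quiver is totally stable exactly when $\mu(\tau V)<\mu(V)$ for all border sequences \cite[Theorem~1.1]{DGK22}.
Their argument works through the Auslander-Reiten quivers of types $\mathbb{A}$, $\mathbb{D}$ and $\mathbb{E}$ separately.
On the derived side, Qiu and Zhang described the totally stable Bridgeland conditions in Dynkin type \cite{QZ22} and the totally semistable ones in Euclidean type \cite{QZ25}.

These results all rely on an explicit knowledge of the category.
In general, Tattar and Treffinger \cite[Proposition~3.15]{TT23} showed that total semistability means that a certain chain of torsion pairs consists of split pairs.
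The classical test for splitting \cite[Proposition~VI.1.7]{ASS06} still involves every indecomposable of the torsion class.
We show that border sequences control both problems over any Artin algebra, once finitely many conditions on simple modules are added.

\subsection{Results}
Consider the following conditions on a stability function $\mu$.
\begin{itemize}
\item[(S)] $\mu(S)<\mu(S')$ for all simple modules $S,S'$ with $\Ext^1(S',S)\neq0$.
\item[(B)] $\mu(\tau V)<\mu(V)$ for all border sequences $0\to\tau V\to E\to V\to0$.
\end{itemize}
Write (S$_\leq$) and (B$_\leq$) for the same conditions with $\leq$ in place of $<$.
Our main theorem has no hypothesis on the representation type, the global dimension, or the base ring.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be an Artin algebra and $\mu$ a stability function on $\md\Lambda$.
\begin{enumerate}
\item $\mu$ is totally stable if and only if it satisfies \textup{(S)} and \textup{(B)}.
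\item $\mu$ is totally semistable if and only if it satisfies \textup{(S$_\leq$)} and \textup{(B$_\leq$)}. This part also holds for weak stability functions.
\end{enumerate}
\end{theorem}

It rests on a statement which does not mention stability.

\begin{theorem}\label{thm:torsion}
Let $\Lambda$ be an Artin algebra. A torsion pair $(\cT,\cF)$ in $\md\Lambda$ fails to split if and only if at least one of the following occurs:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there are simple modules $S\in\cT$ and $S'\in\cF$ with $\Ext^1(S',S)\neq0$;
\item there is a border sequence $0\to\tau V\to E\to V\to0$ with $\tau V\in\cT$ and $V\in\cF$.
\end{enumerate}
\end{theorem}

Over a hereditary algebra, (S) can be traded for a single inequality, which is often already part of (B).
The next theorem contains that of \cite{DGK22} and extends it to the valued Dynkin types $\mathbb{B}$, $\mathbb{C}$, $\mathbb{F}$, $\mathbb{G}$.
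Its proof uses neither \cite{DGK22} nor the list of Dynkin diagrams.

\begin{theorem}\label{thm:hereditary}
Let $\Lambda$ be a connected hereditary Artin algebra which is not semisimple, and fix a nonprojective indecomposable preinjective module $V_0$.
A stability function $\mu$ is totally stable if and only if it satisfies \textup{(B)} and $\mu(\tau V_0)<\mu(V_0)$.

In particular, \textup{(B)} alone is equivalent to total stability if $\Lambda$ has finite representation type, or if $\Lambda$ is the path algebra of a connected acyclic quiver with a leaf \textup{(}a vertex incident to exactly one arrow\textup{)}.
\end{theorem}

A non-Dynkin quiver has no totally stable function, so for such a quiver with a leaf the conclusion is that (B) has no solution.
The table below compares these results with the earlier ones.

\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
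\hline
Algebra & Test for total stability & Reference\\
\hline\hline
Type $\mathbb{A}$ quiver (central charges) & (B) & \cite{Kin20}\\
\hline
Dynkin quiver & (B) & \cite{DGK22}\\
\hline
Hereditary of finite type, or quiver with a leaf & (B) & Theorem \ref{thm:hereditary}\\
\hline
Connected hereditary & (B) and one inequality & Theorem \ref{thm:hereditary}\\
\hline
String algebra of finite type & two inequalities per arrow & Corollary \ref{cor:string}\\
\hline
Any Artin algebra & (B) and (S) & Theorem \ref{thm:main}\\
\hline
\end{tabular}}
\end{center}

One might hope that (B) suffices for every algebra, or at least for every algebra of finite type.
Parts (1) and (2) of the next result show that it does not, so the extra conditions in Theorems \ref{thm:main} and \ref{thm:hereditary} cannot be dropped.
Part (3) shows that, for a representation-directed algebra, no border inequality can be left out of Theorem \ref{thm:main}(2).

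\begin{proposition}\label{prop:sharp}
Work over an algebraically closed field.
\begin{enumerate}
\item For each $r\geq1$ there is a connected string algebra of finite type for which \textup{(B)}, together with any $r-1$ of the inequalities \textup{(S)}, does not imply total semistability.
\item Let $Q$ be a connected wild quiver without leaves in which every vertex is a sink or a source. Then some stability function on $Q$ satisfies \textup{(B)} and is not totally semistable.
\item Let $\xi$ be a border sequence over a representation-directed algebra. There is a weak stability function $\mu$ such that, among all exact sequences $0\to A\to B\to C\to0$ with three indecomposable terms, $\mu(A)\leq\mu(C)$ fails exactly for those isomorphic to $\xi$.
\end{enumerate}
\end{proposition}

To prove Theorem \ref{thm:torsion}, we turn an extension between $\cF$ and $\cT$ into a morphism $g\colon M\to N$ with $\tau M\in\cT$ and $N\in\cF$.
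We shrink $g$ until it is surjective and $\tau g$ is injective, and then enlarge it one simple module at a time until it is an isomorphism.
This is done in \S\ref{sec:semistable}.
A length count handles ties between phases in \S\ref{sec:stable}, reflection functors give Theorem \ref{thm:hereditary} in \S\ref{sec:hereditary}, and the examples are in \S\ref{sec:sharp}.

\begin{remark}
The function in Proposition \ref{prop:sharp}(3) satisfies only the weak see-saw property.
We do not decide whether (B) is irredundant for Rudakov's stability functions in types $\mathbb{D}$ and $\mathbb{E}$; in type $\mathbb{A}$ it is, by \cite{Kin20}.
\end{remark}

\section{Background and notation}\label{sec:background}
\subsection{Modules and torsion pairs}
Our general references are \cite{ARS95,ASS06}.
Throughout, $\Lambda$ is an Artin algebra over a commutative artinian ring $R$, and $D=\Hom_R(-,J)$ is the usual duality, where $J$ is the minimal injective cogenerator of $R$.
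Modules are finitely generated.
We write $\ell(M)$ for the length of a $\Lambda$-module, $[M]$ for its class in the Grothendieck group, and $|H|$ for the length of an $R$-module $H$.
Thus $|DH|=|H|$.
For representations of a quiver, an arrow $x\to y$ gives $\Ext^1(S_x,S_y)\neq0$.

A \emph{torsion pair} $(\cT,\cF)$ consists of a class $\cT$ of modules closed under quotients and extensions, and the class $\cF$ of all $N$ with $\Hom(\cT,N)=0$.
Then $\cF$ is closed under submodules and extensions.
Every module has a unique submodule in $\cT$ with quotient in $\cF$, its \emph{torsion submodule}.
In particular each simple module lies in exactly one of the two classes.
The pair \emph{splits} if every indecomposable lies in $\cT$ or in $\cF$, or equivalently if $\Ext^1(\cF,\cT)=0$.

\subsection{Stability}
The two notions below are due to Rudakov \cite{Rud97} and Joyce \cite{Joy07}. We use them in the form given in \cite{BST18,TT23}.

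\begin{definition}\label{def:stability}
Let $\mu$ be a function from isomorphism classes of nonzero modules to a totally ordered set $\cP$.
It is a \emph{stability function} if every exact sequence $0\to A\to B\to C\to0$ of nonzero modules has the \emph{see-saw property}:
\[
\mu(A)<\mu(B)<\mu(C),\quad\text{or}\quad\mu(A)=\mu(B)=\mu(C),\quad\text{or}\quad\mu(A)>\mu(B)>\mu(C).
\]
It is a \emph{weak stability function} if always $\mu(A)\leq\mu(B)\leq\mu(C)$ or $\mu(A)\geq\mu(B)\geq\mu(C)$.
A nonzero module $V$ is \emph{semistable} if $\mu(W)\leq\mu(V/W)$ for all submodules $0\neq W\subsetneq V$, and \emph{stable} if these inequalities are all strict.
\end{definition}

For a stability function, one may equally well compare $\mu(W)$ with $\mu(V)$.
We use the following basic facts about stability functions without comment \cite[\S2]{BST18}.
A nonzero map $X\to Y$ between semistable modules forces $\mu(X)\leq\mu(Y)$.
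If equality holds and $Y$ is stable, the map is surjective.
The semistable modules of a fixed phase, together with $0$, are closed under kernels, cokernels and extensions.

We also need an observation of Li and Qu \cite[Lemma~3.7]{LQ26}, whose short proof we recall.

\begin{lemma}\label{lem:class}
If $\mu$ is a stability function, then $\mu(M)$ depends only on $[M]$.
\end{lemma}
\begin{proof}
Given $0\to A\to B\to C\to0$ with $B\neq0$, the module $B\oplus A\oplus C$ is an extension of $A\oplus C$ by itself, so it has phase $\mu(A\oplus C)$.
It is also an extension of $A\oplus C$ by $B$, so $\mu(B)=\mu(A\oplus C)$.
Repeating this replaces any module by the direct sum of its composition factors.
\end{proof}

\subsection{Auslander-Reiten theory}
The translation $\tau$ is an equivalence from $\md\Lambda$ modulo maps factoring through projectives to $\md\Lambda$ modulo maps factoring through injectives, with inverse $\tau^{-1}$.
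We write $\underline{\Hom}$ and $\overline{\Hom}$ for the morphisms in these two categories.
A module $\tau M$ has no nonzero injective summand, and a module $\tau^{-1}X$ has no nonzero projective summand.
The Auslander-Reiten formulas are natural isomorphisms
\begin{equation}\label{eq:AR}
\underline{\Hom}(\tau^{-1}X,Y)\simeq D\Ext^1(Y,X)\simeq\overline{\Hom}(X,\tau Y).
\end{equation}
By the construction of $\tau^{\pm1}$ from minimal presentations, there is a constant $c$ with $\ell(\tau^{\pm1}M)\leq c\,\ell(M)$ for all $M$.

\begin{lemma}\label{lem:stablemaps}
Let $M$ have no nonzero projective summand.
\begin{enumerate}
\item Surjectivity of a map $M\to N$ depends only on its class in $\underline{\Hom}(M,N)$. Injectivity of a map $X\to\tau M$ depends only on its class in $\overline{\Hom}(X,\tau M)$. In particular, a nonzero surjection from $M$ and a nonzero injection into $\tau M$ have nonzero classes.
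\item For $S$ simple there are isomorphisms, natural in $M$,
\[
\Hom(S,\tau M)\simeq D\Ext^1(M,S),\qquad \Ext^1(S,\tau M)\simeq D\Hom(M,S).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A map from $M$ to an indecomposable projective is not surjective, so it lands in the radical.
Hence a map $M\to N$ factoring through a projective has image in $\rad N$.
Dually, a map $X\to\tau M$ factoring through an injective vanishes on $\soc X$.
This proves (1).
It also gives $\underline{\Hom}(M,S)=\Hom(M,S)$ and $\overline{\Hom}(S,\tau M)=\Hom(S,\tau M)$, so (2) follows from \eqref{eq:AR}.
\end{proof}

\begin{lemma}\label{lem:border}
If $0\to\tau V\xrightarrow{i}E\xrightarrow{p}V\to0$ is almost split and $\Hom(\tau V,V)=0$, then it is a border sequence.
\end{lemma}
\begin{proof}
Suppose $E=E_1\oplus E_2$ with both summands nonzero, and write $i_1,i_2,p_1,p_2$ for the components of $i$ and $p$.
They are irreducible, hence nonzero.
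Since $p_1i_1=0=p_2i_2$, we have
\[
\im i\subseteq\im i_1\oplus\im i_2\subseteq\ker p=\im i.
\]
This contradicts the indecomposability of $\tau V$.
\end{proof}

\subsection{Stability and torsion pairs}
Let $\mu$ be a weak stability function and $t\in\cP$.
Let $\cT_t$ be the class of modules whose nonzero quotients all have phase $\geq t$.
Let $\cF_t$ be the class of modules whose nonzero submodules all have phase $<t$.
The next lemma is in \cite{TT23} for $\cP=[0,1]$; see also \cite{BST18}.

\begin{lemma}\label{lem:split}
Each $(\cT_t,\cF_t)$ is a torsion pair, and $\mu$ is totally semistable if and only if all these pairs split.
\end{lemma}
\begin{proof}
The class $\cT_t$ is closed under quotients and extensions, and $\Hom(\cT_t,\cF_t)=0$.
If $N\notin\cF_t$, choose a nonzero submodule $W$ of least length with $\mu(W)\geq t$.
For $0\neq A\subsetneq W$ we have $\mu(A)<\mu(W)$, hence $\mu(W)\leq\mu(W/A)$.
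So $W\in\cT_t$ and $\Hom(\cT_t,N)\neq0$. This proves the first claim.

A semistable module $V$ lies in $\cT_t$ if $\mu(V)\geq t$, and in $\cF_t$ otherwise.
If instead $\mu(W)>\mu(V/W)$ for some $W$, then $V$ lies in neither class for $t=\mu(W)$.
\end{proof}

\section{Proof of main theorem for semistability}\label{sec:semistable}

We first prove Theorem \ref{thm:torsion}.
Each of (a) and (b) gives $\Ext^1(\cF,\cT)\neq0$, so only one implication needs proof.
Fix a torsion pair $(\cT,\cF)$ which does not split, and assume that (a) does not occur:
\begin{equation}\label{eq:simples}
\Ext^1(S',S)=0\quad\text{for all simple modules }S\in\cT,\ S'\in\cF.
\end{equation}
We must produce a sequence as in (b).
Let $\ell_\cT(M)$ and $\ell_\cF(M)$ be the numbers of composition factors of $M$ lying in $\cT$ and in $\cF$, counted with multiplicity.

\begin{definition}\label{def:bridge}
A \emph{bridge} is a morphism $g\colon M\to N$ between modules without nonzero projective summands, such that $\tau M\in\cT$, $N\in\cF$, and $g$ does not factor through a projective.
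Its \emph{weight} and its \emph{size} are, respectively,
\[
\ell_\cF(\tau M)+\ell_\cT(N)\qquad\text{and}\qquad\ell(\tau M)+\ell(N).
\]
The bridge is \emph{tight} if $g$ is surjective and $\tau g\colon\tau M\to\tau N$ is injective.
\end{definition}

Here $\tau g$ stands for any representative of its class; by Lemma \ref{lem:stablemaps}(1) the choice does not affect tightness.
Note that no quotient of $M$ has a nonzero projective summand, and no submodule of $\tau N$ has a nonzero injective summand.

Since the pair does not split, there are indecomposables $X\in\cT$ and $Y\in\cF$ with $\Ext^1(Y,X)\neq0$.
Then \eqref{eq:AR} provides a bridge $\tau^{-1}X\to Y$.
Let $m$ be the least weight of a bridge.

\begin{lemma}\label{lem:tight}
There is a tight bridge of weight $m$.
\end{lemma}
\begin{proof}
Among the bridges of weight $m$, choose $g\colon M\to N$ of least size.
The induced map $M\to\im g$ is a bridge of weight at most $m$, so $\im g=N$.

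Let $X=\im\tau g$, which lies in $\cT$.
The inclusion $X\to\tau N$ does not factor through an injective, because $\tau g$ does not.
Since $\tau$ is an equivalence, this inclusion represents $\tau g'$ for a bridge $g'\colon\tau^{-1}X\to N$.
The weight of $g'$ is at most $m$, so minimality gives $\ell(X)=\ell(\tau M)$.
Thus $\tau g$ is injective.
\end{proof}

The next lemma is the only place where \eqref{eq:simples} is used.

\begin{lemma}\label{lem:bounded}
The tight bridges of weight $m$ have bounded size.
\end{lemma}
\begin{proof}
Let $g\colon M\to N$ be such a bridge.

\smallskip
\noindent\emph{Case 1.} Assume $\ell_\cT(N)>0$.
If $N$ had a simple quotient $S\in\cF$, then the surjection $M\to N\to S$ would be a bridge by Lemma \ref{lem:stablemaps}(1), of weight $\ell_\cF(\tau M)<m$.
So all simple summands of $N/\rad N$ lie in $\cT$, and there are at most $\ell_\cT(N)\leq m$ of them.
Hence $\ell(N)\leq m\,\ell(\Lambda)$.
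Since $\tau g$ is injective, also $\ell(\tau M)\leq\ell(\tau N)\leq c\,\ell(N)$.

\smallskip
\noindent\emph{Case 2.} Assume $\ell_\cT(N)=0$.
For a simple $S\in\cT$, condition \eqref{eq:simples} gives $\Ext^1(N,S)=0$, and so $\Hom(S,\tau N)=0$ by Lemma \ref{lem:stablemaps}(2).
Since $\tau M$ embeds in $\tau N$, all simple summands of $\soc\tau M$ lie in $\cF$, and there are at most $\ell_\cF(\tau M)=m$ of them.
Hence $\ell(\tau M)\leq m\,\ell(D\Lambda)$.
Since $g$ is surjective and $M\simeq\tau^{-1}\tau M$, also $\ell(N)\leq\ell(M)\leq c\,\ell(\tau M)$.
\end{proof}

To enlarge a tight bridge, we compare the kernel of $g$ with the cokernel of $\tau g$.

\begin{lemma}\label{lem:kercoker}
Let $g\colon M\to N$ be a tight bridge. Every simple quotient of $\ker g$ embeds in $\coker\tau g$.
\end{lemma}
\begin{proof}
Let $S$ be simple with $\Hom(S,\coker\tau g)=0$.
Apply $\Hom(S,-)$ to the exact sequence $0\to\tau M\to\tau N\to\coker\tau g\to0$.
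We find that $\Hom(S,\tau g)$ is surjective and $\Ext^1(S,\tau g)$ is injective.
By Lemma \ref{lem:stablemaps}(2), it follows that $\Ext^1(g,S)$ is injective and $\Hom(g,S)$ is surjective.
The exact sequence
\[
\Hom(N,S)\to\Hom(M,S)\to\Hom(\ker g,S)\to\Ext^1(N,S)\to\Ext^1(M,S)
\]
now gives $\Hom(\ker g,S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
By Lemmas \ref{lem:tight} and \ref{lem:bounded}, we can choose $g\colon M\to N$ of greatest size among the tight bridges of weight $m$.
We claim that $g$ is an isomorphism.
If not, $K=\ker g$ has a simple quotient $S=K/K'$.

\smallskip
\noindent\emph{Case 1.} Assume $S\in\cF$, and put $N'=M/K'$.
The exact sequence $0\to S\to N'\xrightarrow{\pi}N\to0$ shows that $N'\in\cF$ and $\ell_\cT(N')=\ell_\cT(N)$.
So the projection $g'\colon M\to N'$ is a surjective bridge of weight $m$.
The composite $\tau\pi\circ\tau g'$ represents $\tau g$, so it is injective by Lemma \ref{lem:stablemaps}(1).
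Hence $\tau g'$ is injective, and $g'$ is tight.

\smallskip
\noindent\emph{Case 2.} Assume $S\in\cT$.
By Lemma \ref{lem:kercoker} there is a copy of $S$ in $\coker\tau g$; let $X\subseteq\tau N$ be its preimage.
The exact sequence $0\to\tau M\to X\to S\to0$ shows that $X\in\cT$ and $\ell_\cF(X)=\ell_\cF(\tau M)$.
The inclusions $\tau M\to X\to\tau N$ represent $\tau h$ and $\tau g'$ for some maps $M\xrightarrow{h}\tau^{-1}X\xrightarrow{g'}N$.
The composite $g'h$ has the same class as $g$, so it is surjective by Lemma \ref{lem:stablemaps}(1).
Hence $g'$ is surjective, and it is a tight bridge of weight $m$.

\smallskip
In both cases $g'$ has greater size than $g$, and this contradiction proves the claim.
Therefore $N\in\cF$ and $\tau N\simeq\tau M\in\cT$.
Any indecomposable summand $V$ of $N$ is nonprojective, with $V\in\cF$ and $\tau V\in\cT$.
In particular $\Hom(\tau V,V)=0$, so the almost split sequence ending in $V$ is a border sequence by Lemma \ref{lem:border}.
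\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Border sequences and nonsplit extensions of two simple modules have indecomposable middle terms.
Semistability of these middle terms gives (B$_\leq$) and (S$_\leq$).

Conversely, nonzero modules $X\in\cT_t$ and $Y\in\cF_t$ satisfy $\mu(X)\geq t>\mu(Y)$.
So (S$_\leq$) and (B$_\leq$) exclude both alternatives of Theorem \ref{thm:torsion} for every pair $(\cT_t,\cF_t)$.
All these pairs split, and Lemma \ref{lem:split} applies.
\end{proof}

\section{Proof of main theorem for stability}\label{sec:stable}

Conditions (S) and (B) are necessary for total stability, by the stability of the same middle terms.
For the converse, let $\mu$ be a stability function satisfying (S) and (B).
By \S\ref{sec:semistable}, every indecomposable is semistable and every pair $(\cT_t,\cF_t)$ splits.
Suppose for contradiction that some indecomposable $M$, of phase $t$, is not stable.

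\begin{lemma}\label{lem:twokernels}
There are a nonprojective stable module $V$ with $\mu(\tau V)=\mu(V)=t$, and modules $K_1,K_2\in\cT_t$, such that $K_1\oplus K_2$ embeds in $\tau V$ and $\Ext^1(V,K_i)\neq0$ for $i=1,2$.
\end{lemma}
\begin{proof}
Among the nonzero quotients of $M$ of phase $t$, choose $V=M/X$ of least length.
Then $V$ is stable, so $X\neq0$, and $X$ is semistable of phase $t$.
As $M$ is indecomposable, $\Ext^1(V,X)\neq0$.
Hence $\Hom(X,\tau V)\neq0$ by \eqref{eq:AR}, and $\mu(\tau V)\geq t$.

Let $0\to\tau V\to E\xrightarrow{p}V\to0$ be almost split.
Each indecomposable summand $E'$ of $E$ admits nonzero maps $\tau V\to E'$ and $E'\to V$.
So $\tau V$ and all such $E'$ have phase $t$.
By (B) we can write $E=E_1\oplus E_2$ with both summands nonzero.
Each component $p_i\colon E_i\to V$ is nonzero, hence surjective, and it does not split.
Its kernel $K_i$ is therefore semistable of phase $t$, with $\Ext^1(V,K_i)\neq0$.
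Finally $K_1\oplus K_2\subseteq\ker p\simeq\tau V$.
\end{proof}

Fix $V,K_1,K_2$ as in the lemma.

\begin{lemma}\label{lem:lowsimple}
The module $\tau V$ has a simple submodule $S$ with $\mu(S)<t$.
\end{lemma}
\begin{proof}
Otherwise all simple submodules of the semistable module $\tau V$ have phase $t$.
Since $\tau V$ is indecomposable of length at least two, $\tau V/\soc\tau V$ is nonzero, and it is then semistable of phase $t$.
A simple submodule $S'$ of this quotient has $\mu(S')\leq t$ and $\Ext^1(S',\soc\tau V)\neq0$.
This contradicts (S).
\end{proof}

\begin{lemma}\label{lem:count}
For $S$ as in Lemma \ref{lem:lowsimple} and $i=1,2$, we have $|\Hom(S,K_i)|\geq|\Ext^1(V,S)|$.
\end{lemma}
\begin{proof}
Let $\eta\colon0\to S\to N\to V\to0$ be any nonsplit extension. We first check that $N\in\cF_t$.
The see-saw property gives $\mu(N)<t$.
A proper submodule of $N$ cannot map onto $V$, because $S$ is simple and $\eta$ does not split.
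It is thus an extension of a proper submodule of $V$ by a submodule of $S$, and has phase $<t$ if it is nonzero.

Since $(\cT_t,\cF_t)$ splits, $\Ext^1(N,K_i)=0$.
So the connecting map
\[
\Hom(S,K_i)\to\Ext^1(V,K_i),\qquad u\mapsto u_*\eta,
\]
is surjective for every $\eta\neq0$.
Choose a nonzero $\lambda\in D\Ext^1(V,K_i)$.
Then the $R$-linear map
\[
\Ext^1(V,S)\to D\Hom(S,K_i),\qquad\eta\mapsto\bigl(u\mapsto\lambda(u_*\eta)\bigr),
\]
is injective, which gives the inequality.
\end{proof}

By Lemma \ref{lem:stablemaps}(2) we have $|\Ext^1(V,S)|=|\Hom(S,\tau V)|>0$. Consequently
\[
|\Hom(S,\tau V)|\geq|\Hom(S,K_1)|+|\Hom(S,K_2)|\geq2\,|\Hom(S,\tau V)|,
\]
which is absurd. This finishes the proof of Theorem \ref{thm:main}. \qed

\medskip

The criterion is explicit whenever the border sequences are known.
Let $\Lambda$ be a finite-dimensional string algebra.
For an arrow $a\colon x\to y$, let $V_a$ be the uniserial module of the longest nonzero path which starts at $x$ and does not begin with $a$.
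Let $U_a$ be the uniserial module of the longest nonzero path which ends at $y$ and does not end with $a$.
Trivial paths are allowed.
Butler and Ringel \cite[\S3]{BR87} showed that there is a border sequence $0\to U_a\to E\to V_a\to0$ for each arrow $a$.
They also showed that every other border sequence ends in a band module $V$, for which $\tau V\simeq V$, and that band modules exist only in infinite type.
Theorem \ref{thm:main} therefore gives a finite test.

\begin{corollary}\label{cor:string}
A stability function on a string algebra is totally semistable if and only if
\[
\mu(S_y)\leq\mu(S_x)\quad\text{and}\quad\mu(U_a)\leq\mu(V_a)\qquad\text{for every arrow }a\colon x\to y.
\]
If the algebra has finite type, the function is totally stable if and only if all these inequalities hold strictly.
\end{corollary}

\section{Proof of the hereditary theorem}\label{sec:hereditary}

In this section $\Lambda$ is connected, hereditary and not semisimple.
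Its center is then a field, and its simple modules have no self-extensions.
The translation $\tau^{-1}$ is induced by the right exact functor $\Ext^1(D\Lambda,-)$, which vanishes exactly on the injective modules.
We begin with two consequences of this right exactness.

\begin{lemma}\label{lem:simpleborder}
If a simple module $S$ is neither projective nor injective, then the almost split sequence ending in $S$ is a border sequence.
\end{lemma}
\begin{proof}
If not, Lemma \ref{lem:border} gives a surjection $\tau S\to S$, and hence a surjection $S\to\tau^{-1}S\neq0$.
So $\tau^{-1}S\simeq S$, and $S$ has a nonsplit self-extension, which is impossible.
\end{proof}

\begin{lemma}\label{lem:projinj}
Let $(\cT,\cF)$ be a nonsplit torsion pair such that no border sequence starts in $\cT$ and ends in $\cF$.
Then $\cF$ contains a nonzero injective module and $\cT$ contains a nonzero projective module.
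\end{lemma}
\begin{proof}
Choose $N\in\cF$ of least length with $\Ext^1(N,\cT)\neq0$.
It is indecomposable and nonprojective.
The torsion submodule $X$ of $\tau N$ is nonzero by \eqref{eq:AR}, and it is proper by Lemma \ref{lem:border} and the hypothesis.
By Lemma \ref{lem:stablemaps}(1), the inclusion $X\to\tau N$ induces a map $\tau^{-1}X\to N$ which does not factor through a projective.
Its image $N'\in\cF$ has $\Ext^1(N',X)\neq0$ by \eqref{eq:AR}, so $N'=N$.
Right exactness gives $\tau^{-1}(\tau N/X)=0$.
Thus $\tau N/X$ is a nonzero injective module in $\cF$.
The other claim is dual.
\end{proof}

We next recall what we need about $\cD=D^b(\md\Lambda)$.
It has Auslander-Reiten triangles, whose translation $\tau_\cD$ is an autoequivalence.
Say that an indecomposable object is \emph{on the border} if the Auslander-Reiten triangle ending in it has indecomposable middle term.
This property is preserved by $\tau_\cD$ and by shifts.

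A \emph{standard heart} is the image of $\md\Lambda'$ under a triangle equivalence $D^b(\md\Lambda')\to\cD$, where $\Lambda'$ is a hereditary Artin algebra.
Such a $\Lambda'$ is again connected and not semisimple, so none of its simple modules is both projective and injective.
A standard heart $\cH$ has the following well-known properties \cite{Hap88}; the last is the derived form of the reflection functors of \cite{APR79}.
\begin{enumerate}[label=(H\arabic*)]
\item $\Hom(X,Y[j])=0$ for $X,Y\in\cH$ and $j\notin\{0,1\}$. The classes of the simple objects of $\cH$ form a basis of the Grothendieck group of $\cD$.
\item Let $X\in\cH$ be indecomposable. If $X$ is not projective in $\cH$, the Auslander-Reiten triangle ending in $X$ comes from the almost split sequence in $\cH$, so $\tau_\cD X\in\cH$. If $X$ is projective in $\cH$, then $\tau_\cD X=I[-1]$ with $I$ injective in $\cH$.
\item If $S$ is simple projective in $\cH$, then replacing $S$ by $S[1]$ in the list of indecomposables of $\cH$ gives the list of indecomposables of a standard heart. The same holds with $S[-1]$ if $S$ is simple injective.
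\end{enumerate}

Call a stability function \emph{generic} if modules of equal phase have proportional classes.
The idea is to run through the modules in order of increasing phase and to tilt at each one, as is customary for Bridgeland stability and green sequences (compare \cite{Qiu15,BST18}).
Condition (B) forces each of these tilts to be a reflection.

\begin{lemma}\label{lem:sweep}
Let $\mu$ be a generic stability function satisfying \textup{(B)}.
There are pairwise nonisomorphic indecomposable modules $M_1,M_2,\dotsc$ and signs $\varepsilon_1,\varepsilon_2,\dotsc\in\{\pm1\}$ with the properties below, where $\cU_k$ denotes the set of indecomposable modules other than $M_1,\dotsc,M_k$.
The sequence stops only if $\cU_k$ becomes empty.
\begin{enumerate}
\item $\cU_k\cup\{M_j[\varepsilon_j]\mid j\leq k\}$ is the set of indecomposables of a standard heart $\cH_k$.
\item $\mu(M_1)<\dotsb<\mu(M_k)<\mu(X)$ for all $X\in\cU_k$.
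\item $M_k$ is simple in $\cH_{k-1}$. It is projective there if $\varepsilon_k=1$, and injective there if $\varepsilon_k=-1$.
\item If $M_k$ is on the border, then $\varepsilon_k=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\cH_0=\md\Lambda$.
Suppose $M_1,\dotsc,M_k$ have been constructed, and let $X\in\cU_k$.
Each composition factor of $X$ in $\cH_k$ either lies in $\cU_k$ or has the form $M_j[\pm1]$.
So $[X\oplus L]=[L']$, where $L$ is a direct sum of copies of $M_1,\dotsc,M_k$, and $L'\neq0$ is a direct sum of modules in $\cU_k$ which are simple in $\cH_k$.

Let $M$ have least phase among the finitely many modules of $\cU_k$ which are simple in $\cH_k$.
Property (2) and Lemma \ref{lem:class} give
\[
\mu(X)\geq\mu(X\oplus L)=\mu(L')\geq\mu(M).
\]
If $\mu(X)=\mu(M)$, then $[X]$ is proportional to $[M]$, so $M$ is the only composition factor of $X$ in $\cH_k$.
As $M$ has no self-extensions, this forces $X\simeq M$.
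Hence (2) holds for $M_{k+1}=M$.

We claim that if $M$ is on the border, then it is projective in $\cH_k$.
Otherwise $\tau_\cD M\in\cH_k$ by (H2), and there are two cases.

\smallskip
\noindent\emph{Case 1.} Assume $M$ is not a projective $\Lambda$-module.
Then $\tau_\cD M=\tau M$ is a module, so it lies in $\cU_k$ by (1).
But (B) gives $\mu(\tau M)<\mu(M)$, against what we just proved.

\smallskip
\noindent\emph{Case 2.} Assume $M$ is a projective $\Lambda$-module.
Then $\tau_\cD M=I[-1]$ for a module $I$, which is on the border as well.
By (1) we have $I=M_j$ for some $j\leq k$ with $\varepsilon_j=-1$, against (4).

\smallskip
This proves the claim.
If $M$ is not on the border, then it is projective or injective in $\cH_k$, by Lemma \ref{lem:simpleborder} applied to $\cH_k$.
So we may define $\varepsilon_{k+1}$ by (3).
Then (4) holds by the claim, and (1) holds by (H3).
\end{proof}

Let $\cM^+$ and $\cM^-$ be the sets of those $M_k$ with $\varepsilon_k=1$ and $\varepsilon_k=-1$, respectively.

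\begin{lemma}\label{lem:signs}
Let $X\to Y$ be a nonzero map between nonisomorphic indecomposable modules.
\begin{enumerate}
\item If $Y\in\cM^+$, then $X\in\cM^+$ and $\mu(X)<\mu(Y)$.
\item If $X\in\cM^-$, then $Y\in\cM^-$ and $\mu(Y)<\mu(X)$.
\item It is not possible that $X\in\cM^+$ and $Y\in\cM^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Say $Y=M_{k+1}$, which is simple projective in $\cH_k$.
A nonzero map to $Y$ in $\cH_k$ is a split epimorphism, so $X\notin\cU_k$.
Thus $X=M_j$ with $j\leq k$, and $\mu(X)<\mu(Y)$.
If $\varepsilon_j=-1$, then $X[-1]$ and $Y$ lie in $\cH_k$, and $\Hom(X,Y)=\Hom(X[-1],Y[-1])$ vanishes by (H1).
So $\varepsilon_j=1$.

(2) Say $X=M_{k+1}$, which is simple injective in $\cH_k$.
As before, $Y=M_j$ with $j\leq k$.
If $\varepsilon_j=1$, then $X$ and $Y[1]$ lie in $\cH_k$, and (H1) gives $\Hom(X,Y)=0$.
So $\varepsilon_j=-1$.

(3) Otherwise some $\cH_k$ contains both $X[1]$ and $Y[-1]$.
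Then $\Hom(X,Y)=\Hom(X[1],Y[-1][2])$ vanishes by (H1).
\end{proof}

\begin{proposition}\label{prop:generic}
Let $\mu$ be a generic stability function satisfying \textup{(B)}, with $\mu(\tau V_0)<\mu(V_0)$ for some nonprojective indecomposable preinjective $V_0$.
Then $\mu$ is totally semistable.
\end{proposition}
\begin{proof}
There is a path $\tau V_0\to E'\to V_0$ in the Auslander-Reiten quiver.
So Lemma \ref{lem:signs}(2) shows that $\tau V_0\notin\cM^-$.

\smallskip
\noindent\emph{Case 1.} Assume $\Lambda$ has finite type.
Then $\cM^+\cup\cM^-$ contains all indecomposables.
By Lemma \ref{lem:signs} there are no nonzero maps between the two sets, in either direction.
Since $\Lambda$ is connected and $\tau V_0\in\cM^+$, the set $\cM^-$ is empty.
Now Lemma \ref{lem:signs}(1) shows that every indecomposable summand of a proper submodule of an indecomposable $Y$ has phase less than $\mu(Y)$.
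By the see-saw property, $Y$ is stable.

\smallskip
\noindent\emph{Case 2.} Assume $\Lambda$ has infinite type, so that $\cM^+\cup\cM^-$ is infinite.
If $Y\in\cM^+$, then the nonzero modules among $Y,\tau Y,\tau^2Y,\dotsc$ lie in $\cM^+$ and have decreasing phases.
Only finitely many $M_k$ precede $Y$, so $Y$ is preprojective.
Likewise, $\cM^-$ consists of preinjective modules.

The preprojective and the preinjective modules form two distinct components of the Auslander-Reiten quiver.
Each consists of finitely many infinite $\tau$-orbits, joined according to the connected diagram of $\Lambda$ \cite[Ch.~VIII]{ARS95}.
So all but finitely many preinjective indecomposables have a path to $\tau V_0$.
By Lemma \ref{lem:signs}(2), it follows that $\cM^-$ is finite.
Hence $\cM^+$ is infinite, and every indecomposable projective has a path to some member of $\cM^+$.
By Lemma \ref{lem:signs}(1), all indecomposable projectives lie in $\cM^+$.

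An indecomposable injective $I$ is not preprojective, so $I\notin\cM^+$.
It receives a nonzero map from an indecomposable projective, so $I\notin\cM^-$ by Lemma \ref{lem:signs}(3).
Thus $I$ lies in every $\cU_k$.
By Lemma \ref{lem:sweep}(2), we get $\mu(P)<\mu(I)$ for all indecomposable projectives $P$ and injectives $I$.

If some $(\cT_t,\cF_t)$ did not split, then (B) and Lemma \ref{lem:projinj} would give such $P$ and $I$ with $\mu(I)<t\leq\mu(P)$.
So all these pairs split, and Lemma \ref{lem:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hereditary}]
A totally stable function increases strictly along irreducible maps between indecomposables, so the conditions are necessary.
For the converse it suffices, by Theorem \ref{thm:main}, to deduce (S).

Let $S,S'$ be simple with $\Ext^1(S',S)\neq0$, so that $S\not\simeq S'$.
Number the simple modules $S_1,\dotsc,S_n$ with $S_1=S$, and let $d_i(M)$ be the multiplicity of $S_i$ in $M$.
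Put
\[
\mu'(M)=\Bigl(\mu(M),\frac{d_1(M)}{\ell(M)},\dotsc,\frac{d_n(M)}{\ell(M)}\Bigr)\in\cP\times\QQ^n,
\]
with the lexicographic order.
Each coordinate has the see-saw property, hence so does $\mu'$.
Moreover $\mu'$ is generic, and it inherits all strict inequalities satisfied by $\mu$.
By Proposition \ref{prop:generic} it is totally semistable, so $\mu'(S)\leq\mu'(S')$.
The second coordinates of these two phases are $1$ and $0$, which forces $\mu(S)<\mu(S')$.

For the last assertion, it is enough to find a border sequence ending in a preinjective module, which can then serve as $V_0$.
Every Artin algebra which is not semisimple has a border sequence (\cite{MV80}; see also \cite{BR87}).
This settles finite type, where all modules are preinjective.
If $Q$ is a non-Dynkin quiver, the middle term of the almost split sequence ending in the injective $I_z$ has one indecomposable summand for each arrow incident to $z$.
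So we may take $V_0=I_z$ for a leaf $z$.
\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

We treat the three parts of Proposition \ref{prop:sharp} in turn.

\begin{proof}[Proof of Proposition \ref{prop:sharp}(1)]
Consider the quiver below, with the relation that the path $5\to3\to4$ is zero.
\begin{equation}\label{eq:gentle}
\begin{tikzcd}
&&5\arrow[d]\\
1\arrow[r]&2&3\arrow[l]\arrow[r]&4
\end{tikzcd}
\end{equation}
This defines a string algebra, which has finite type because the quiver is a tree.
Write $\langle235\rangle$ for the indecomposable supported on $\{2,3,5\}$, and so on.
By the description preceding Corollary \ref{cor:string}, condition (B) reads
\[
\mu\langle235\rangle<\mu\langle1\rangle,\qquad
\mu\langle12\rangle<\mu\langle34\rangle,\qquad
\mu\langle4\rangle<\mu\langle23\rangle,\qquad
\mu\langle3\rangle<\mu\langle5\rangle.
\]
We use slopes $\mu(M)=(\theta\cdot\ddim M)/(w\cdot\ddim M)$, with two choices of data.
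\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$\theta$ & $w$ & The four inequalities\\
\hline\hline
$(9,0,12,5,13)$ & $(1,1,1,1,1)$ & $\frac{25}{3}<9,\quad\frac92<\frac{17}{2},\quad5<6,\quad12<13$\\
\hline
$(15,20,0,18,8)$ & $(5,1,1,2,8)$ & $\frac{14}{5}<3,\quad\frac{35}{6}<6,\quad9<10,\quad0<1$\\
\hline
\end{tabular}}
\end{center}
Both choices satisfy (B), and the first also satisfies (S).
For the second, $\mu\langle2\rangle=20>3=\mu\langle1\rangle$, so $\langle12\rangle$ is not semistable.
This proves the case $r=1$.

In general, take $r$ copies of \eqref{eq:gentle}, and add an arrow from vertex $4$ of each copy to vertex $1$ of the next.
Declare every path of length two containing a new arrow to be zero.
This is again a string algebra on a tree.
The modules $U_a,V_a$ of the old arrows are unchanged, and those of a new arrow are the simple modules at its two ends.

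Given $r-1$ of the inequalities (S), choose a copy containing none of the corresponding arrows.
Use the second choice of data on that copy and the first choice on the others.
Then replace $\theta$ by $\theta-100\,i\,w$ on the $i$-th copy.
This preserves the inequalities within each copy, and makes those of the new arrows hold.
The resulting slope satisfies (B) and the given inequalities, and it is not totally semistable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(2)]
Since $Q$ is connected and wild, the adjacency matrix of its underlying graph has a positive eigenvector $u$ with eigenvalue $\rho>2$.
Put
\[
a(M)=\sum_{x\text{ source}}u_x\dim M_x,\qquad
b(M)=\sum_{y\text{ sink}}u_y\dim M_y,\qquad
\mu(M)=\frac{b(M)}{a(M)+b(M)}.
\]
The simple modules at sinks have phase $1$ and those at sources have phase $0$, so (S$_\leq$) fails.
As $Q$ has no leaf, every preprojective or preinjective almost split sequence has a decomposable middle term.
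It therefore suffices to prove $\mu(\tau V)<\mu(V)$ for each regular indecomposable $V$.

The vector $\ddim\tau V$ is obtained from $\ddim V$ by reflecting at all sinks and then at all sources.
Hence $b(\tau V)=\rho\,a(V)-b(V)$ and $a(\tau V)=\rho\,b(\tau V)-a(V)$.
Setting $c_{2j}=b(\tau^jV)$ and $c_{2j+1}=a(\tau^jV)$ for $j\in\ZZ$, we get $c_{i+1}=\rho\,c_i-c_{i-1}$ for all $i$.
So $c_i=\alpha\lambda^i+\beta\lambda^{-i}$ for some real $\alpha,\beta$, where $\lambda>1$ and $\lambda+\lambda^{-1}=\rho$.

Each simple module is projective or injective, so a regular indecomposable is supported at both a sink and a source.
Thus $c_i\geq\min_xu_x>0$ for all $i\in\ZZ$, which forces $\alpha>0$ and $\beta>0$.
It follows that $c_{i+1}/c_i$ is strictly increasing.
In particular $c_3/c_2>c_1/c_0$, which says that $\mu(\tau V)<\mu(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(3)]
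Let $\xi$ be $0\to\tau V\xrightarrow{i}E\xrightarrow{p}V\to0$.
Over a representation-directed algebra, the Auslander-Reiten quiver has no oriented cycle, and a nonzero map between indecomposables yields a path in it.
Also, indecomposables have only scalar endomorphisms \cite[Ch.~IX]{ASS06}.
Every path from $\tau V$ to $V$ begins with $\tau V\to E$ and ends with $E\to V$, so it has no further vertices.
Every map $\tau V\to V$ has the form $p\chi i$ with $\chi\in\End E$, so it is zero.

Let $\cF$ consist of the direct sums of those indecomposables, other than $\tau V$ and $E$, which have a path to $V$ (including $V$ itself).
Let $\cT$ consist of the direct sums of copies of $\tau V$ and of indecomposables with no path to $V$.
By the previous paragraph, $\Hom(\cT,\cF)=0$.
The only indecomposable in neither class is $E$, and it has the submodule $\tau V\in\cT$ with quotient $V\in\cF$.
So $(\cT,\cF)$ is a torsion pair.

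For $M\neq0$, put $\mu(M)=0$ if $M\in\cF$ and $\mu(M)=1$ otherwise.
This is a weak stability function, because $\cF$ is closed under submodules and extensions.
Clearly $\mu(\tau V)>\mu(V)$.
Conversely, let $0\to A\to B\to C\to0$ have indecomposable terms, with $\mu(A)>\mu(C)$.
Then $A\notin\cF$ and $C\in\cF$, so $B$ lies in neither class, and $B\simeq E$.
Since $A\not\simeq E$, we have $A\in\cT$.
Thus $A$ is the torsion submodule of $B$, and the sequence is isomorphic to $\xi$.
\end{proof}

\begin{thebibliography}{DGK22}

\bibitem[APR79]{APR79}
M.~Auslander, M.~I. Platzeck, and I.~Reiten.
Coxeter functors without diagrams.
\emph{Trans. Amer. Math. Soc.}, 250:1--46, 1979.

\bibitem[ARS95]{ARS95}
M.~Auslander, I.~Reiten, and S.~O. Smal\o.
\emph{Representation theory of Artin algebras}.
Cambridge University Press, 1995.

\bibitem[ASS06]{ASS06}
I.~Assem, D.~Simson, and A.~Skowro\'nski.
\emph{Elements of the representation theory of associative algebras, Vol.~1}.
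Cambridge University Press, 2006.

\bibitem[BR87]{BR87}
M.~C.~R. Butler and C.~M. Ringel.
Auslander-Reiten sequences with few middle terms and applications to string algebras.
\emph{Comm. Algebra}, 15:145--179, 1987.

\bibitem[BST18]{BST18}
T.~Br\"ustle, D.~Smith, and H.~Treffinger.
Stability conditions and maximal green sequences in abelian categories.
arXiv:1805.04382.

\bibitem[CQZ22]{CQZ22}
W.~Chang, Y.~Qiu, and X.~Zhang.
Geometric model for module categories of Dynkin quivers via hearts of total stability conditions.
arXiv:2208.00073.

\bibitem[DGK22]{DGK22}
Y.~Diaz, C.~Gilbert, and R.~Kinser.
Total stability and Auslander-Reiten theory for Dynkin quivers.
arXiv:2208.02445.

\bibitem[Hap88]{Hap88}
D.~Happel.
\emph{Triangulated categories in the representation theory of finite dimensional algebras}.
Cambridge University Press, 1988.

\bibitem[Joy07]{Joy07}
D.~Joyce.
Configurations in abelian categories. III. Stability conditions and identities.
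\emph{Adv. Math.}, 215:153--219, 2007.

\bibitem[Kin20]{Kin20}
R.~Kinser.
Total stability functions for type $\mathbb{A}$ quivers.
arXiv:2002.12396.

\bibitem[LQ26]{LQ26}
F.~Li and K.~Qu.
Stability functions inducing stability data.
arXiv:2610.34657.

\bibitem[Mar22]{Mar22}
R.~Marczinzik.
On total stability conditions for Dynkin quivers.
arXiv:2205.00947.

\bibitem[MV80]{MV80}
R.~Mart\'inez-Villa.
Almost projective modules and almost split sequences with indecomposable middle term.
\emph{Comm. Algebra}, 8:1123--1150, 1980.

\bibitem[Qiu15]{Qiu15}
Y.~Qiu.
Stability conditions and quantum dilogarithm identities for Dynkin quivers.
\emph{Adv. Math.}, 269:220--264, 2015.

\bibitem[QZ22]{QZ22}
Y.~Qiu and X.~Zhang.
Geometric classification of total stability conditions.
arXiv:2202.00092.

\bibitem[QZ25]{QZ25}
Y.~Qiu and X.~Zhang.
Contractibility and total semi-stability conditions of Euclidean quivers.
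arXiv:2501.16903.

\bibitem[Rei03]{Rei03}
M.~Reineke.
The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli.
\emph{Invent. Math.}, 152:349--368, 2003.

\bibitem[Rud97]{Rud97}
A.~Rudakov.
Stability for an abelian category.
\emph{J. Algebra}, 197:231--245, 1997.

\bibitem[TT23]{TT23}
A.~Tattar and H.~Treffinger.
Weak stability conditions and the space of chains of torsion classes.
arXiv:2306.08589.

\end{thebibliography}

\end{document}
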